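\documentclass[twocolumn,amsmath,amssymb,prl,a4paper]{revtex4}

\newcommand{\expc}[1]{\langle#1\rangle}
\newcommand{\braket}[2]{\langle#1|#2\rangle}
\newcommand{\re}{\mathop{\mathrm{Re}}}
\newcommand{\Var}{\mathop{\mathrm{Var}}}

\begin{document}
\title{Maximal violation of smooth observable macroscopic realism in a harmonic oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how strongly smooth observables of a harmonic oscillator can violate macrorealism. In any initial state, arbitrarily slowly varying functions of a squeezed action approximate every stationary correlation sequence that quantum mechanics allows for weak measurements. They therefore approach the quantum bound $N\cos(\pi/N)$ of the $N$-time Leggett-Garg inequality for every $N$, using two-outcome detectors of any strength that do not resolve levels. For four times, where Leshem and Gat found $2.106$, the bound $2\sqrt2$ is approached even with a fixed classical observable as $\hbar\to0$, and an invasive reading of the action approaches the algebraic maximum $4$. In both cases we find the necessary scaling of the squeezing.
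\end{abstract}
\maketitle

\paragraph{Introduction}
Large objects seem to have definite properties at all times, although their constituents do not. One explanation appeals to the environment \cite{zurek}. Another appeals to the observer, whose instruments respond in nearly the same way to neighboring quantum levels \cite{kofler1,kofler2}. The second explanation raises a quantitative question about closed systems: which temporal correlations are lost when only such instruments are available?

The Leggett-Garg inequalities (LGIs) provide a scale for the answer \cite{lg}. Suppose that an observable $|S|\le1$ always has a value, and that this value can be read without affecting the future. Its correlations $C_{ij}$ at $N\ge3$ times then obey
\begin{equation}\label{eq:lg}
LG_N=\sum_{j=1}^{N-1}C_{j,j+1}-C_{1N}\le N-2 ,
\end{equation}
and for four times $|LG_4|\le2$. For weak measurements, and for projective measurements with outcomes $\pm1$, quantum mechanics replaces $N-2$ by the L\"uders bound $N\cos(\pi/N)$, which a precessing qubit attains \cite{fritz,budroni1}. Measurements that resolve many levels can approach the algebraic maximum \cite{budroni2}.

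Leshem and Gat \cite{leshem} proposed to test macroscopic realism (MR) with \emph{smooth} observables, whose values on adjacent eigenstates are nearly equal. They considered $S=s^n$, where $n$ is the excitation number of a squeezed action, in the ground state of a harmonic oscillator. As $s\to1$ they found $LG_4\approx2.106$. This is about one eighth of the way from $2$ to the L\"uders bound, and it was computed for a measurement that projects on individual levels.

Later work on Gaussian oscillator states used other observables. For the sign of the position, Bose, Home and Mal reported numerical values of $LG_4$ up to $2.8$ \cite{bose}, while a subsequent parameter search by Mawby and Halliwell found at most $2.216$ \cite{mawby}. Three-time violations were found for modular variables read by a qubit \cite{asadian} and for a square wave of the position \cite{martin}. A rank-one Gaussian projector gives $98\%$ of the maximal two-time violation \cite{hirotani}. For coarse-grained collective spins, Gallego and Daki\'c obtained a four-term value of $2.42$ in the macroscopic limit \cite{gallego}. To our knowledge, the optimum for smooth observables has not been determined.

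Our first main result is that smoothness does not restrict stationary two-time correlations at all. With the Hamiltonian and the action of Ref.~\cite{leshem}, and in any initial state, arbitrarily smooth observables approximate the weakly measured correlations of any stationary quantum system. In particular they approach the L\"uders bound for every $N$. We next keep the classical observable fixed as $\hbar\to0$, and show that $2\sqrt2$ is still approached, with squeezing of the least possible order. We then show that the measurement of Ref.~\cite{leshem}, even at poor resolution, can give $|LG_4|\to4$, and that a classical disturbance explains both this value and $2.106$. Lastly, we describe a probe that realizes our detectors.

\paragraph{Maximal violations of the Leggett-Garg inequalities}
We set $\hbar$ and the oscillator frequency to one, and write
\begin{equation}
H=\tfrac12(q^2+p^2),\quad A=\tfrac12(\gamma^{-1}q^2+\gamma p^2)=n+\tfrac12 ,
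\end{equation}
with squeezing parameter $\gamma\ge1$. We call $S=f(n)$ \emph{$L$-smooth} if $|f|\le1$ and $|f(x)-f(y)|\le|x-y|/L$, so that it takes at least $L$ levels to change $S$ by one. For $s^n$, $L\simeq(1-s)^{-1}$. The measurement times are $t_j=j\phi$, and we put $U=e^{-i\phi H}$ and $S_j=U^{-j}SU^j$. The initial state is a vector $\psi$. Mixed states are included by purification, since the operator limits used below survive tensoring with an identity.

Our detector has a strength $0<\eta\le1$, two readings $\pm1/\eta$, and Kraus operators
\begin{equation}\label{eq:kraus}
M_\pm=\sqrt{(1\pm\eta S)/2}=[u(S)\pm v(S)]/\sqrt2 ,
\end{equation}
where $u(x)$ and $v(x)$ are the cosine and sine of $\frac12\arcsin\eta x$. The mean reading is $S$. For $\eta=1$ the readings are $\pm1$, and $\eta\to0$ is a weak measurement \cite{ruskov}. A noninvasive classical detector with response probabilities $(1\pm\eta S)/2$ obeys Eq.~(\ref{eq:lg}) for every $\eta$.

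Since $2uv=\eta x$, the mean product of readings at $t_i<t_j$ is
\begin{equation}\label{eq:C}
C_{ij}=\re\braket{\tilde u(S_i)\psi}{S_jS_i\,\tilde u(S_i)^{-1}\psi},
\end{equation}
where $\tilde u=u/u(1)$. As $\eta\to0$ it tends to
\begin{equation}
W_{ij}=\re\braket{S_j\psi}{S_i\psi}.
\end{equation}
For any $\eta$ we have $1\le\tilde u\le\sqrt2$ and $\tilde u(\pm1)=1$. Let $P_i$ be the probability that $|S_i|<1$. Replacing $\tilde u$ and then $\tilde u^{-1}$ by $1$ in Eq.~(\ref{eq:C}) costs at most $(\sqrt2-1)\sqrt{P_i}$ and $(1-1/\sqrt2)\sqrt{P_i}$, so
\begin{equation}\label{eq:CW}
|C_{ij}-W_{ij}|\le\sqrt{P_i/2}.
\end{equation}

Two known constraints follow because $W$ is the real Gram matrix of vectors of norm at most one. First, $LG_N$ is a nearest-neighbor quadratic form on an antiperiodic ring, with largest eigenvalue $\cos(\pi/N)$. This gives the L\"uders bound. Second, in a stationary state of any system $W_{ij}$ is a positive definite function of $j-i$. By Herglotz's theorem,
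\begin{equation}\label{eq:mu}
W_{ij}=\hat\mu_{j-i}\equiv\int_0^\pi\cos[(j-i)\beta]\,d\mu(\beta),\quad i\ne j,
\end{equation}
for a positive measure $\mu$ of mass at most one. Adding a uniform measure does not change Eq.~(\ref{eq:mu}), so $\mu$ may be taken to be a probability measure.

We prove the converse. \emph{Fix an initial state, a probability measure $\mu$, and numbers $N$, $L$ and $0<\delta<1$. For all sufficiently large $\gamma$ there are an $L$-smooth $S$ and a time step $\phi$ such that}
\begin{equation}\label{eq:main}
|C_{ij}-\hat\mu_{j-i}|\le\sqrt\delta+(2N+6)\delta
\end{equation}
\emph{for all $1\le i<j\le N$ and all $0<\eta\le1$.}

The idea is that a periodic function of $A$ splits the state into copies, one for each harmonic, which are rotated along the orbits of $A$. The copies have different energies. By tuning the period, we can make them acquire the same prescribed phase in one time step.

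Let $R_\theta=e^{i\theta A}$ and $a=p^2/2$. The equations of motion generated by $A$ give
\begin{align}\label{eq:rot}
R_\theta^\dagger HR_\theta={}&\tfrac12(q\cos\theta-\gamma p\sin\theta)^2\nonumber\\
&+\tfrac12(p\cos\theta+\gamma^{-1}q\sin\theta)^2 .
\end{align}
As $\gamma\to\infty$, therefore, $\gamma^{-2}R_\theta^\dagger HR_\theta\to a\sin^2\theta$ and $A/\gamma\to a$ on Schwartz functions, which form a core for all these operators. Convergence on a common core implies strong convergence of bounded continuous functions of the operators, and of spectral projections on intervals whose endpoints are not eigenvalues of the limit \cite{rs}. Hence, for $\phi=\tau/\gamma^2$ with $\tau$ and $\theta$ fixed, and for the indicator $\chi$ of an interval,
\begin{equation}\label{eq:strong}
R_\theta^\dagger UR_\theta\to e^{-i\tau a\sin^2\theta},\qquad\chi(A/\gamma)\to\chi(a)
\end{equation}
strongly. In particular $U\to1$. Furthermore,
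\begin{equation}\label{eq:weak}
R_\theta\to0\quad\text{weakly if }\sin\theta\ne0 .
\end{equation}
Indeed, the position kernel of $R_\theta$ is an oscillator propagator of constant modulus $(2\pi\gamma|\sin\theta|)^{-1/2}$. Its matrix elements thus vanish in the limit between integrable wave functions, and these are dense.

The observable is built from a rounded square wave $\sigma$. We take $\sigma$ even and infinitely differentiable, with $|\sigma|\le1$ and $\sigma(x+\pi)=-\sigma(x)$. It equals $\mathrm{sgn}\cos x$ except on intervals around the zeros of $\cos x$ that fill a fraction $\delta$ of the period. Thus
\begin{equation}
\sigma(x)=\sum_{k\ \mathrm{odd}}\sigma_ke^{ikx},\qquad1-\delta\le\sum_k\sigma_k^2\le1,
\end{equation}
with real, absolutely summable $\sigma_k$. Choose $k_0$ such that $\sum_{|k|>k_0}\sigma_k^2\le\delta$, and put $\theta_*=(L\max|\sigma'|)^{-1}$.

The tuning rests on the following fact. There is a $B_0>0$ such that, for every $B\ge B_0$ and every $\beta$, some $\theta\in(0,\theta_*)$ with $\theta/\pi$ irrational satisfies
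\begin{equation}\label{eq:tune}
\mathrm{dist}(B\sin^2k\theta-\beta,\,2\pi\mathbb Z)<\delta,\quad1\le k\le k_0 .
\end{equation}
To see this, let $\theta$ be uniformly distributed in $(0,\theta_*)$. For a nonzero integer vector $z$, the function $T(\theta)=\sum_{k=1}^{k_0}z_k\sin^2k\theta$ is a nonconstant trigonometric polynomial. Its distribution has a density, so the mean of $e^{iBT}$ vanishes as $B\to\infty$ by the Riemann-Lebesgue lemma. By Weyl's criterion, the point $(B\sin^2k\theta)_{k\le k_0}$ becomes uniformly distributed on the torus. Cover the torus with finitely many open boxes of side $\delta$. For all large $B$ each box is visited on a nonempty open set of $\theta$, which proves Eq.~(\ref{eq:tune}).

We can now define $S$. The distribution of $a$ has no atoms in any state. Choose a window $[a_-,a_+)$ with $a_->0$ that has probability at least $1-\delta^2$, and set $\tau=B_0/a_-$. Divide it into finitely many intervals $I_r=[a_r,a_{r+1})$ of length at most $\delta/\tau$, with indicators $\chi_r$ and probabilities $w_r$. Assign angles $\beta_r$ to them so that
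\begin{equation}\label{eq:weights}
\Bigl|\sum_rw_r\cos m\beta_r-\hat\mu_m\Bigr|\le2\delta,\quad1\le m<N .
\end{equation}
This can be arranged by approximating $\mu$ with finitely many atoms, cutting the window in proportion to their weights, and subdividing. Let $\theta_r$ solve Eq.~(\ref{eq:tune}) for $B=\tau a_r$ and $\beta=\beta_r$. None of these choices depends on $\gamma$. Finally, put
\begin{equation}\label{eq:S}
S=\sigma(\Theta(A)),
\end{equation}
where $\Theta$ is continuous, vanishes at zero, and has slope $\theta_r$ on $\gamma I_r$ and slope zero elsewhere. Since $\theta_r<\theta_*$, this observable is $L$-smooth.

To find its correlations as $\gamma\to\infty$, let $\psi_r=\chi_r(A/\gamma)\psi$. Then $S\psi_r=\sum_k\sigma_ke^{ik\varphi_r}R_{k\theta_r}\psi_r$ for some phases $\varphi_r$, and the sum converges uniformly in $\gamma$. By Eq.~(\ref{eq:strong}), for all integers $k$ and $m$,
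\begin{equation}\label{eq:evol}
U^mR_{k\theta_r}\psi_r=R_{k\theta_r}e^{-im\tau(A/\gamma)\sin^2k\theta_r}\psi_r+o(1)
\end{equation}
in norm. The vectors on the right are orthogonal for different $r$, because they occupy disjoint ranges of $A$. For equal $r$ and different $k$ they become orthogonal by Eq.~(\ref{eq:weak}), because the vectors on which $R_{k\theta_r}$ acts converge in norm. For $\psi'=\sum_r\psi_r$ we obtain
\begin{align}\label{eq:limit}
&\re\braket{S\psi'}{U^mS\psi'}\nonumber\\
&\qquad\to\sum_{r,k}\sigma_k^2\expc{\chi_r(a)\cos(m\tau a\sin^2k\theta_r)}_\psi .
\end{align}

It remains to add up the errors. For $a\in I_r$ and $1\le|k|\le k_0$, the angle $\tau a\sin^2k\theta_r$ is within $2\delta$ of $\beta_r$ modulo $2\pi$. The limit (\ref{eq:limit}) is therefore within $(2m+3)\delta$ of $\sum_rw_r\cos m\beta_r$. Equation~(\ref{eq:weights}) adds $2\delta$, and so does the replacement of $\psi'$ by $\psi$. Since $U\psi\to\psi$, we have $W_{ij}=\re\braket{S\psi}{U^{j-i}S\psi}+o(1)$, and hence
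\begin{equation}
\limsup_{\gamma\to\infty}|W_{ij}-\hat\mu_{j-i}|\le(2N+5)\delta .
\end{equation}
Equation~(\ref{eq:weak}) also shows that $\Theta(A)$ becomes uniformly distributed modulo $2\pi$ in each $\psi_r$, so $\limsup P_i\le\delta+\delta^2<2\delta$. With Eq.~(\ref{eq:CW}), this proves Eq.~(\ref{eq:main}).

The construction has three further consequences.

(i) Concentrating $\mu$ at $\beta=\pi/N$ and letting $\delta\to0$ gives
\begin{equation}\label{eq:max}
LG_N\to N\cos(\pi/N)
\end{equation}
for any $L$, any detector strength and any initial state, including thermal states of any temperature. Thus $LG_3\to3/2$ and $LG_4\to2\sqrt2$. For weak measurements these values cannot be improved.

(ii) The violation needs no signaling in time \cite{nsit} between the two measurements of a run. An unread measurement leaves a mixture of $u(S)\psi$ and $v(S)\psi$. The function $u\circ\sigma$ has only even harmonics, and $v\circ\sigma$ only odd ones. By Eq.~(\ref{eq:evol}) the evolution preserves the harmonic index, whereas $S$ changes its parity. The window therefore contributes nothing to the limiting mean of the second reading. That mean is $O(\delta)$ whether or not the first measurement is made.

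(iii) A large amplitude can replace large squeezing. Fix any $\gamma>1$, and take $S=\sigma(\theta A)$, where $\theta$ solves Eq.~(\ref{eq:tune}) for $B=B_0$. Let $\psi$ be a coherent state centered at $(0,p_0)$, and put $\phi=2\tau/p_0^2$ with $\tau=B_0/(\gamma^2-1)$. Shifting $p$ by $p_0$ in Eq.~(\ref{eq:rot}) gives, as $p_0\to\infty$,
\begin{equation}
UR_{k\theta}\psi=e^{-i\tau-iB_0\sin^2k\theta}R_{k\theta}\psi+o(1).
\end{equation}
The common phase $e^{-i\tau}$ cancels in $W_{ij}$. The states $R_{k\theta}\psi$ are Gaussians of fixed shapes whose centers move apart, so they become orthogonal. The same error estimates then give Eq.~(\ref{eq:main}) with $\hat\mu_m=\cos m\beta$. Equation~(\ref{eq:max}) thus holds at arbitrarily weak squeezing.

\paragraph{Squeezing thresholds and the semiclassical limit}
So far $L$ has been arbitrarily large, but small compared with the mean excitation number $\bar n$. A stricter test fixes a classical observable $F$ and a unit of action $A_0$, and measures $S=F(A/\ell)$ with $\ell=A_0/\hbar\to\infty$. For four times the L\"uders bound survives this test. In this section the oscillator starts in its ground state $g$, where
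\begin{equation}\label{eq:moments}
\bar n=\frac{(\gamma-1)^2}{4\gamma},\qquad\Var n=\frac{(\gamma-\gamma^{-1})^2}{8},
\end{equation}
and correlations depend only on the time difference $t$.

Take $\gamma=\ell$, so that the mean physical action tends to $A_0/4$, and let
\begin{equation}\label{eq:F}
F(x)=\sigma(\lambda\sqrt{2x}).
\end{equation}
Since $\sigma$ is constant near zero, $F$ has bounded derivatives of all orders, and $L$ is proportional to $\bar n$. As $\hbar\to0$, $S$ converges strongly to $F(a)=\sigma(\lambda p)$. The vector $e^{ik\lambda p}g$ is a coherent state of amplitude $-k\lambda/\sqrt2$, and the overlaps of these states give
\begin{align}\label{eq:talbot}
\lim_{\hbar\to0}W(t)=\sum_{k,l}{}&\sigma_k\sigma_l\,e^{-\lambda^2(k^2+l^2-2kl\cos t)/4}\nonumber\\
&\times\cos(\tfrac12\lambda^2kl\sin t).
\end{align}

Choose $\phi=\pi/(2\lambda^2)$ and let $\lambda\to\infty$. The terms are bounded by $|\sigma_k\sigma_l|$ and those with $k\ne l$ vanish, so $W(m\phi)\to\sum_k\sigma_k^2\cos(mk^2\pi/4)$. Every odd square is $1$ modulo $8$, and therefore all the cosines equal $\cos(m\pi/4)$. This is the arithmetic of the fractional Talbot effect \cite{berry}, applied to a rounded version of the square-wave observable of Refs.~\cite{larsson,martin}. In the same limits $P_i\to\delta$, and Eq.~(\ref{eq:CW}) yields
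\begin{equation}\label{eq:fixed}
\liminf_{\lambda\to\infty}\,\liminf_{\hbar\to0}LG_4\ge2\sqrt2\,(1-\delta-\sqrt\delta)
\end{equation}
for every $\eta$. Any value below $2\sqrt2$ is thus exceeded in the classical limit with a function $F$ and a time step that are independent of $\hbar$.

Squeezing of order $L$ is necessary. Write $S_jg=\expc{S}g+\xi_j$, where $\xi_j$ is orthogonal to $g$ and $\|\xi_j\|^2=\Var S$. Applying the L\"uders bound to the $\xi_j$ gives $|LG_4|\le2\expc{S}^2+2\sqrt2\Var S$ for weak measurements, a variance bound of the kind derived in Ref.~\cite{abboud}. For an $L$-smooth observable $\Var S\le L^{-2}\Var n$, and $\expc{S}^2+\Var S\le1$, so
\begin{equation}\label{eq:nogo}
|LG_4|\le2+\frac{\sqrt2-1}{4}\,\frac{\gamma^2}{L^2}.
\end{equation}
Stronger detectors of the form (\ref{eq:kraus}) do not lower the threshold. If $\gamma/L\to0$, the distribution of $S$ concentrates at its mean, and Eq.~(\ref{eq:C}) gives $C_{ij}=\expc{S}^2+o(1)$ uniformly in $\eta$.

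The scaling limit of Ref.~\cite{leshem} has $\gamma\sim L^{1/2}$, far below this threshold. Its violation therefore depends on a detector that extracts more information about $n$. To quantify this, let a Gaussian pointer of resolution $\Delta$ read the action, with Kraus operators $(2\pi\Delta^2)^{-1/4}e^{-(y-n)^2/4\Delta^2}$, and record $f(y)$. The measurement of Ref.~\cite{leshem} is the case $\Delta\to0$. An unread pointer multiplies the density matrix by $e^{-(n-n')^2/8\Delta^2}$. Equivalently, it applies $R_\theta$ with a centered Gaussian angle $\theta$ of variance $1/(4\Delta^2)$, or a uniform angle if $\Delta=0$.

Let $L\to\infty$ with $\gamma,\Delta\ll L$. The first reading differs from $f(0)$ by at most $(\bar n+\Delta)/L$ in mean absolute value. Pointer noise changes the mean of the second by at most $\Delta/L$. Hence
\begin{equation}\label{eq:pointer}
C(t)=f(0)\,\overline{\expc{f(n)}_{\theta,t}}+o(1),
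\end{equation}
where the expectation is in the state $e^{-itH}R_\theta g$ and the bar averages over $\theta$. This is a pure centered Gaussian state, that is, a squeezed vacuum of $A$. Its mean excitation number $\nu$ and its generating function are
\begin{align}
\nu&=\frac\gamma4(\gamma\sin\theta\sin t+\cos\theta\cos t)^2+O(\gamma),\label{eq:nu}\\
\expc{s^n}_{\theta,t}&=[1+(1-s^2)\nu]^{-1/2}.\label{eq:gen}
\end{align}
The bracket in Eq.~(\ref{eq:nu}) is the coefficient of $p$ in the evolved momentum. The coefficient of $q$ is $O(1)$, and the evolved $\expc{q^2}$ is $O(\gamma^2)$, which gives a remainder uniform in $\theta$ and $t$.

Put $D=\max(1,\Delta)$. The threshold for this detector is
\begin{equation}\label{eq:gc}
\gamma_c=(LD^2)^{1/3}.
\end{equation}
If $\gamma\ll\gamma_c$, then $\overline{\sin^2\theta}\le D^{-2}$ gives $\bar\nu/L\to0$. It follows that $C(t)=f(0)^2+o(1)$ for every $L$-smooth $f$, and no violation survives.

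If instead $\gamma_c\ll\gamma\ll L$, take $\phi=\pi/3$ and the $L$-smooth function $f(y)=2s^{|y|}-1$ with $s=e^{-1/(2L)}$. The density of $\theta$ modulo $\pi$ is $O(D)$, so $|\sin\theta|>\epsilon/D$ except with probability $O(\epsilon)$. Since $\gamma/D\to\infty$, Eq.~(\ref{eq:nu}) shows that $\nu/L\to\infty$ in probability at $t=\pi/3$. Equations~(\ref{eq:pointer}) and (\ref{eq:gen}) then give $C(\pi/3)\to-1$. At $t=\pi$ we have $\nu=O(\gamma)$, so $C(\pi)\to1$. Therefore
\begin{equation}\label{eq:four}
|LG_4|=|3C(\pi/3)-C(\pi)|\to4 .
\end{equation}
This regime includes the squeezing and the measurement of Ref.~\cite{leshem}, with the observable rescaled to the range $[-1,1]$. It also includes pointers with $\Delta\to\infty$.

The same equations reproduce the earlier result. Take $S=s^n$ and $\Delta=0$, and let $t\to0$ with $x=(1-s)\gamma^3t^2/2$ fixed. Then $C\to\overline{(1+x\sin^2\theta)^{-1/2}}=\frac2\pi K(-x)$, where $K$ is the complete elliptic integral. This is the scaling function that gives $2.106$, and $x$ agrees with the variable of Ref.~\cite{leshem} on the line $\gamma^2(1-s)=1$.

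Both $2.106$ and $4$ have a classical explanation. Draw a phase-space point from the Wigner function of $g$, let the first measurement rotate it by the random angle $\theta$, and evolve it classically. The first reading again tends to $f(0)$. With $\kappa=-\ln s$, the Gaussian average of $e^{-\kappa A}$ at the second measurement is $[1+\kappa(2\nu+1)+\kappa^2/4]^{-1/2}$, which agrees with Eq.~(\ref{eq:gen}) uniformly in $\nu$ as $s\to1$. Leshem and Gat asked whether MR can be retained by admitting invasive measurements with a hidden-variable description. For their test in its scaling limit it can. For this reason Eqs.~(\ref{eq:max}) and (\ref{eq:fixed}), which also hold for weak detectors, are more significant than the larger value (\ref{eq:four}).

\paragraph{Implementation with a two-level probe}
As in Ref.~\cite{leshem}, $n=b^\dagger b$ may be identified with the photon number of a field mode. The Hamiltonian is then a detuned parametric drive,
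\begin{equation}
H=\frac{\gamma+\gamma^{-1}}{4}(2n+1)+\frac{\gamma-\gamma^{-1}}{4}(b^2+b^{\dagger2}),
\end{equation}
whose ground state is a squeezed vacuum. The detector can be a qubit, as in Ref.~\cite{asadian}. A photon-number-dependent rotation takes $|0\rangle$ to $u(S)|0\rangle+v(S)|1\rangle$, and a readout in the basis $(|0\rangle\pm|1\rangle)/\sqrt2$ implements Eq.~(\ref{eq:kraus}).

This probe cannot tell neighboring levels apart. For angles in $[-\pi/2,\pi/2]$ one has $1-\cos(\alpha-\alpha')\le|\sin\alpha-\sin\alpha'|$, so the probe states for $n$ and $n+1$ have squared overlap at least $1-\eta/(2L)$.

The adjustable strength also constrains classical accounts of the kind given above. An unread probe changes the quantum state by $O(\eta^2)$. Consider a hidden-variable model with response probabilities $(1\pm\eta S)/2$, in which the probe disturbs the system with probability at most $\varepsilon$. The disturbance shifts each correlation by at most $2\varepsilon/\eta$. Any such model with $\varepsilon=O(\eta^2)$ is therefore excluded by Eq.~(\ref{eq:max}) at small $\eta$.

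The entangled-photon scheme of Ref.~\cite{leshem} cannot replace this probe, because it reproduces a projection on a single level. Nor is it equivalent to a Bell test. Its first arm has only one setting, so the photon number in that arm serves as a local hidden variable. With the observable of Eq.~(\ref{eq:four}) it would approach $4$, which no quantum Bell test can do.

\paragraph{Conclusions}
Insensitivity to neighboring levels is not enough to make the temporal correlations of a harmonic oscillator classical, or even to reduce them. Arbitrarily smooth functions of a quadratic action approximate all the stationary correlation sequences (\ref{eq:mu}), in any initial state and at any detector strength.

This is consistent with the emergence of MR under coarse graining \cite{kofler1}, which requires cells that are wider than a coherent state in every direction. The bands on which our observables are constant contain arbitrarily many levels, but in one direction they are thinner than a coherent state. Leshem and Gat identified the mutual singularity of $S$ and $H$ as the origin of their effect. For the ground state, Eqs.~(\ref{eq:nogo}) and (\ref{eq:gc}) give the degree of singularity that each kind of detector requires.

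Our results are limit statements for a closed system, and we have not estimated how large $\gamma$ must be in Eq.~(\ref{eq:main}). For four times, the congruence of the odd squares allows the observable to vary on a fixed fraction of the mean action. Whether the L\"uders bound can be approached at such a resolution for $N\ne4$ remains open.

\end{document}
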